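\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{UnnumberedTheorem}{Theorem}

\newcommand{\cP}{\mathcal P}

\begin{document}

\baselineskip=17pt

\title[Cartesian Products with Few Distances]{A Short Proof that Cartesian Products with Few Distances Have Small Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson proved that the grid $A\times A$ spans $\Omega(|A-A||A|^{1/8})$ distinct distances for every finite set $A$ of real numbers. We give a short proof, with $1/5$ in place of $1/8$, in which the geometric tools of the earlier arguments are replaced by a look at the smallest gap in $A$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $\cP$ in the plane, write
\[\Delta(\cP)=\{\|p-q\|^2:p,q\in\cP\}\]
for its set of squared distances. The question of how small this set can be goes back to Erd\H{o}s \cite{E1}, who observed that a square grid of $N$ points has only $O(N/\sqrt{\log N})$ distances. Guth and Katz \cite{GK} showed that no configuration does much better.

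\begin{Theorem}[Guth--Katz]\label{GuthKatz}
Every set $\cP$ of $N\geq 2$ points in the plane satisfies $|\Delta(\cP)|\gg N/\log N$.
\end{Theorem}

Erd\H{o}s \cite{E2} also expected that sets with very few distances resemble lattices. Hanson \cite{H} found evidence for this when $\cP=A\times A$, by bounding the size of the difference set $D=A-A$:
\begin{equation}\label{Hanson}
|A-A|\ll|\Delta(A\times A)||A|^{-1/8}.
\end{equation}
The purpose of this note is to give a simpler proof of \eqref{Hanson}. The argument happens to yield a better exponent and an explicit constant.

\begin{UnnumberedTheorem}[Main theorem]
Every finite, non-empty set $A$ of real numbers satisfies
\[|A-A|\leq 3\,|\Delta(A\times A)||A|^{-1/5}.\]
In particular, \eqref{Hanson} holds.
\end{UnnumberedTheorem}

As in \cite{H}, it follows that a grid with few distances has many points on some line other than the obvious ones.

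\begin{UnnumberedTheorem}[Rich lines]
If $|A|\geq2$ and $|\Delta(A\times A)|=O(|A|^2)$, then some line $x-y=d$ with $d\neq0$ contains $\Omega(|A|^{1/5})$ points of $A\times A$.
\end{UnnumberedTheorem}
\begin{proof}
The lines $x-y=d$ with $d\in D\setminus\{0\}$ cover the $|A|^2-|A|$ points off the diagonal. By the main theorem there are $O(|A|^{9/5})$ such lines.
\end{proof}

To describe the earlier proofs, put $D^2=\{d^2:d\in D\}$, so that $\Delta(A\times A)=D^2+D^2$, and let $kS$ denote the sum of $k$ copies of a set $S$. The proofs known to us all use an identity of Hanson (Lemma \ref{Identity} below) and the Pl\"unnecke--Ruzsa inequality to reduce the problem to a sum-product estimate, which they then obtain from plane geometry. Hanson combines Solymosi's argument on lines through the origin \cite{So} with Ungar's theorem on directions \cite{U}. Roche-Newton \cite{RN} applies the Szemer\'edi--Trotter theorem and gets $|\Delta(A\times A)|\gg|D|^{11/10}$. Pohoata \cite{Po} applies Solymosi's sum-product theorem and gets $|\Delta(A\times A)|\gg|D|^{7/6}/\log^{1/6}|A|$.

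We keep the identity and the Pl\"unnecke--Ruzsa inequality, but need none of these geometric results. Instead we exhibit $\Omega(|A||D|)$ elements of $3D^2-2D^2$ directly. Since $|D|\leq|A|^2$, the main theorem also contains Roche-Newton's bound. It sets no quantitative record, as its order of magnitude can be deduced from Pohoata's bound and Theorem \ref{GuthKatz}; the contribution is the proof.

The closest earlier argument is due to Roche-Newton and Zhelezov \cite[Corollary 2.4]{RZ}. They use the smallest gap in $A$, and the squeezing method of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}, to show that
\[|3D^2-2D^2|\gg|A||A'-A'|,\]
where $|A|$ is even and $A'$ is the lower half of $A$. This does not give \eqref{Hanson}, because $A'-A'$ can be far smaller than $A-A$. For example, if the two halves of $A$ are arithmetic progressions with incommensurable steps, then $|A'-A'|<|A|$ while $|A-A|\geq|A|^2/4$. Our new observation is that all of $A-A$ can be used, provided that we square the distances from a suitable endpoint of $A$ to the points at least half a diameter away from it.

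\section{Proofs}

Throughout, $A$ is a finite, non-empty set of reals and $D=A-A$. We start with the identity from \cite{H}.

\begin{Lemma}\label{Identity}
If $\delta,d\in D$ then $2\delta d\in 2D^2-2D^2$.
\end{Lemma}
\begin{proof}
Write $\delta=v-u$ and $d=a-b$ with $a,b,u,v\in A$. Then
\[2\delta d=(a-u)^2+(b-v)^2-(a-v)^2-(b-u)^2.\qedhere\]
\end{proof}

The only general tool we need is the following standard inequality, for which see \cite{Pe}. Its proof is recalled at the end of the section.

\begin{Theorem}[Pl\"unnecke--Ruzsa]\label{PR}
If $S$ is a finite, non-empty subset of an abelian group and $m,n$ are positive integers, then
\[|mS-nS|\leq\left(\frac{|S+S|}{|S|}\right)^{m+n}|S|.\]
\end{Theorem}

The next lemma replaces all of the geometry. Multiplying $D$ by the smallest gap in $A$ makes it so short that its translates by large squares hardly overlap.

\begin{Lemma}\label{Gap}
We have $|3D^2-2D^2|\geq |A||D|/8$.
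\end{Lemma}
\begin{proof}
We may assume $|A|\geq2$. Translating or reflecting $A$ does not change $D$. So we may also assume that $\min A=0$ and $\max A=M$, and, replacing $A$ by $M-A$ if necessary, that
\[B=\{b\in A:b\geq M/2\}\]
has at least $|A|/2$ elements. Let $\delta$ be the smallest positive element of $D$. Since $0\in A$ we have $B\subset D$, so by Lemma \ref{Identity} the sums
\[b^2+2\delta d\qquad(b\in B,\ d\in D)\]
all lie in $3D^2-2D^2$.

We claim that a given number $t$ arises from at most four pairs $(b,d)$. Indeed, $|d|\leq M$, so $b^2$ must lie in the interval $[t-2\delta M,\,t+2\delta M]$, which has length $4\delta M$. But any two elements $b<b'$ of $B$ satisfy
\[(b')^2-b^2=(b'-b)(b'+b)>\delta M.\]
Thus there are at most four choices of $b$, and each determines $d$. It follows that $|3D^2-2D^2|\geq|B||D|/4\geq|A||D|/8$.
\end{proof}

The example $A=\{1,\dots,N\}$ shows that Lemma \ref{Gap} is sharp up to the constant.

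\begin{proof}[Proof of Main theorem]
Write $\Delta=\Delta(A\times A)=D^2+D^2$, and note that $|D^2|\geq|D|/2$. Lemma \ref{Gap}, followed by Theorem \ref{PR} with $S=D^2$, gives
\[\frac{|A||D|}{8}\leq|3D^2-2D^2|\leq\frac{|\Delta|^5}{|D^2|^4}\leq\frac{16|\Delta|^5}{|D|^4}.\]
Hence $|A||D|^5\leq128|\Delta|^5\leq(3|\Delta|)^5$, as required.
\end{proof}

So that nothing has to be taken on trust, we finish with Petridis' proof of Theorem \ref{PR}.

\begin{proof}[Proof of Theorem \ref{PR}, following \cite{Pe}]
Choose a non-empty $Z\subset S$ minimizing the ratio $K=|Z+S|/|Z|$. Then $K\leq|S+S|/|S|$, and $|W+S|\geq K|W|$ for every $W\subset S$. We claim that
\[|Z+S+C|\leq K|Z+C|\]
for every finite set $C$. Both sides vanish when $C$ is empty. Now adjoin an element $c$ to $C$, and let $W=\{z\in Z:z+c\in Z+C\}$. The set $Z+C$ gains exactly $|Z|-|W|$ elements. Since $W+S+c$ already lies in $Z+S+C$, the latter set gains at most $|Z+S|-|W+S|\leq K(|Z|-|W|)$ elements. The claim follows by induction, and iterating it gives $|Z+kS|\leq K^k|Z|$ for all $k\geq1$.

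For each $t\in mS-nS$, fix a representation $t=p_t-q_t$ with $p_t\in mS$ and $q_t\in nS$. The pair $(z+p_t,z+q_t)$ determines $t$ and then $z$, so
\[|Z||mS-nS|\leq|Z+mS||Z+nS|\leq K^{m+n}|Z|^2.\]
It remains to divide by $|Z|$ and use $|Z|\leq|S|$.
\end{proof}

\section{Acknowledgments}

Lemma \ref{Identity}, and its use together with Theorem \ref{PR}, are due to Hanson \cite{H}. The set $3D^2-2D^2$ was used for this problem by Roche-Newton \cite{RN}. Lemma \ref{Gap} strengthens and simplifies the case $k=1$ of \cite[Corollary 2.4]{RZ}, where the idea of placing a difference set, dilated by the smallest gap, between consecutive squares already appears. The last step in the proof of Theorem \ref{PR} is Ruzsa's triangle inequality.

\end{document}
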